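\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\id}{{\rm id}}
\newcommand{\lk}{{\rm lk}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\tc}{{\mathbf{TC}}}
\newcommand{\tcd}{{\mathbf{TC}}^{\mathcal D}}
\newcommand{\gen}{{\mathfrak g}}
\newcommand{\T}{{\mathcal T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\par\noindent{\bf Proof.}}{\par\medskip}
\newenvironment{example}{\par\medskip\noindent{\bf Example.} }{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.} }{\par\medskip}

\title{Sharp dimension bounds for the topological complexity of motion planning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

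\begin{abstract}
Farber proved that the topological complexity of an $n$-dimensional complex $X$ is at most $2n+1$. We improve this to $\tc(X)\le n+\lceil D/2\rceil$, where $D=\tcd(X)$ is the part of the complexity seen by the fundamental group. The number $D$ never exceeds $2n+1$ or $\tc(\pi_1X)$, and the previous bound in these terms was $n+D$. More generally, we find the exact maximum of $\tc(X)$ for all values of the dimension, of $D$, and of the connectivity of the universal cover. The proof rests on a new inequality for the Schwarz genus of an arbitrary fibration. We also lower Farber's bound for complements of weighted homogeneous hypersurfaces. Together with a matching lower bound, this shows that collision-free motion planning for $n\ge2$ identical robots in the plane has topological complexity exactly $2n-2$.
\end{abstract}

\section{Topological complexity and the fundamental group}

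Suppose that the states of a mechanical system form a connected CW complex $X$. A motion planner receives two states and must return a path joining them. It is therefore a section of the end-point fibration $\pi:PX\to X\times X$, where $PX$ is the space of paths in $X$. Usually several continuous rules are needed to describe such a section.

The {\it Schwarz genus} $\gen(p)$ of a fibration $p:E\to B$ is the least number of open sets which cover $B$ and over each of which $p$ has a continuous section \cite{Sz}. Farber \cite{F} defined the topological complexity as $\tc(X)=\gen(\pi)$ and proved that
\begin{equation}\label{farber}
\tc(X)\le 2\dim X+1 .
\end{equation}
We keep his normalization, in which a point has complexity $1$, and we translate all quoted results into it.

Equality can hold in (\ref{farber}), for instance for orientable surfaces of genus at least two. For simply connected $X$, however, $\tc(X)\le \dim X+1$. How much of the bound (\ref{farber}) is due to the fundamental group?

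To make the question precise, let $G=\pi_1(X)$ and let $\tilde X$ be the universal cover. By lifting paths to $\tilde X$ we factor $\pi$ as
\begin{equation}\label{factor}
PX\longrightarrow Q_X=(\tilde X\times\tilde X)/G\stackrel{q}{\longrightarrow}X\times X .
\end{equation}
The first map is a fibration with fibre $\Omega\tilde X$. The second is the covering associated with the diagonal subgroup of $G\times G$.

\begin{definition}[see \cite{FGLO}]
The $\mathcal D$-topological complexity of $X$ is $\tcd(X)=\gen(q)$.
\end{definition}

Write $\tc(G)$ for $\tc(K)$, where $K=K(G,1)$. The covering $Q_X$ is induced from $Q_K$ by the classifying map $X\to K$. Hence (\ref{factor}) gives
\begin{equation}\label{basic}
\tcd(X)\le\tc(X),\qquad \tcd(X)\le\tc(G).
\end{equation}
In particular $\tcd(X)\le 2\dim X+1$, even when $\tc(G)$ is infinite.

\begin{example}
If $X$ is simply connected, then $\tcd(X)=1$. If $G=\Z^d$, then $\tcd(X)\le d+1$, because the $d$-dimensional torus has complexity $d+1$ by \cite{F}.
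\end{example}

\begin{remark}
Let $n=\dim X$. Costa and Farber \cite{CF} gave a cohomological criterion for equality in (\ref{farber}). Dranishnikov \cite{D1} proved that $\tc(X)\le n+\tc(G)$. Farber, Grant, Lupton and Oprea \cite{FGLO} refined this to
\begin{equation}\label{fglo}
\tc(X)\le\tcd(X)+\lfloor 2n/r\rfloor
\end{equation}
when $\tilde X$ is $(r-1)$-connected. Dranishnikov's bound for the Lusternik--Schnirelmann category \cite{D2}, combined with $\tc(X)\le2\,\cat(X)-1$, gives
\begin{equation}\label{dran}
\tc(X)\le n+\cd(G)+1,
\end{equation}
where $\cd$ is the cohomological dimension.
\end{remark}

\section{The optimal upper bound for $\tc(X)$}

Our main result answers the question above.

\begin{theorem}\label{main}
Let $X$ be a connected CW complex of dimension at most $n$, and let $D=\tcd(X)$. Then
\begin{equation}\label{half}
\tc(X)\le n+\left\lceil D/2\right\rceil .
\end{equation}
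More precisely, if $\tilde X$ is $(r-1)$-connected, where $r\ge2$, then
\begin{equation}\label{best}
\tc(X)\le D+\min\left\{\left\lfloor\frac{2n+1-D}{r}\right\rfloor,\ 2\left\lfloor\frac nr\right\rfloor\right\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{sharp}
For all integers $n\ge r\ge2$ and $1\le D\le 2n+1$ there is a finite connected $n$-dimensional complex $X$, with $(r-1)$-connected universal cover, $\pi_1(X)=\Z^{D-1}$ and $\tcd(X)=D$, for which (\ref{best}) is an equality.
\end{theorem}

The proofs occupy the next two sections. If $n<r$, then (\ref{best}) reads $\tc(X)\le D$, and by (\ref{basic}) equality holds for every $X$. Thus (\ref{best}) cannot be improved for any values of the three parameters.

Since $D\le 2n+1$ and $D\le\tc(G)\le 2\,\cd(G)+1$, inequality (\ref{half}) implies both (\ref{farber}) and (\ref{dran}). It also gives
$$\tc(X)\le\dim X+\lceil\tc(G)/2\rceil ,$$
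which halves the contribution of the group in the bound of \cite{D1}. Clearly (\ref{best}) implies (\ref{fglo}).

\begin{example}
Let $n\ge2$ and $1\le d\le 2n$. By Theorems \ref{main} and \ref{sharp}, the largest topological complexity of an $n$-dimensional complex with fundamental group $\Z^d$ is
$$n+\lfloor d/2\rfloor+1 .$$
For this class of spaces (\ref{fglo}) and (\ref{dran}) give $n+d+1$, which is no better than (\ref{farber}) once $d\ge n$.
\end{example}

\section{An inequality for the Schwarz genus}

By a polyhedron we mean the realization of a simplicial complex, which need not be finite.

\begin{theorem}\label{genus}
Let $1\le k\le r$, and let $p:E\to B$ be a fibration with $(k-2)$-connected fibres over a polyhedron of dimension at most $N$. Suppose that $B$ has an open cover $U_0,\dots,U_d$ such that every map from a polyhedron of dimension less than $r$ into one of the $U_i$ lifts to $E$. Then
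$$\gen(p)\le\left\lfloor\frac{N+(r-k)d}{r}\right\rfloor+1 .$$
\end{theorem}

Here $(-1)$-connected means nonempty. We use two elementary tools.

Let $\T$ be a triangulation of $B$. The vertices of its barycentric subdivision $\T'$ are the simplices of $\T$, and the simplices of $\T'$ are the chains of faces $\sigma_0<\dots<\sigma_j$. Given a function $c$ from the simplices of $\T$ to $\{0,\dots,m\}$, let $L_t\subset\T'$ be the subcomplex of chains on which $c$ is identically equal to $t$.

\begin{lemma}\label{colour}
If a fibration $p:E\to B$ has a section over each of $L_0,\dots,L_m$, then $\gen(p)\le m+1$.
\end{lemma}
\begin{proof}
Let $O_t$ be the union of the open stars in $\T'$ of the vertices of $L_t$. These $m+1$ open sets cover $B$. Since $L_t$ is a full subcomplex, $O_t$ deformation retracts onto $L_t$: shrink the barycentric coordinates of all other vertices to zero and renormalize. By homotopy lifting, a section over $L_t$ yields a section over $O_t$. $\diamond$
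\end{proof}

Next, given an open cover $U_0,\dots,U_d$ of $B$, we may subdivide $\T$ so that every closed simplex lies in some $U_i$ \cite[Theorem 16.4]{Mu}. Define the {\it level function} of the cover by
$$\ell(\sigma)=\min\{i:\ \sigma\subset U_i\}.$$
It has two properties:

(a) if $\tau<\sigma$, then $\ell(\tau)\le\ell(\sigma)$;

(b) a simplex $\sigma_0<\dots<\sigma_j$ of $\T'$ on which $\ell$ is identically $i$ lies in $U_i$, because it lies in $\sigma_j$.

\medskip\noindent
{\bf Proof of Theorem \ref{genus}.} With $\T$ and $\ell$ as above, put
$$w(\sigma)=\dim\sigma+(r-k)\,\ell(\sigma),\qquad c(\sigma)=\lfloor w(\sigma)/r\rfloor .$$
The values of $c$ lie between $0$ and $\lfloor(N+(r-k)d)/r\rfloor$. By Lemma \ref{colour} it suffices to find a section over each $L_t$.

Let $\sigma_0<\dots<\sigma_j$ be a simplex of $L_t$. Since $c(\sigma_0)=c(\sigma_j)$, we have
$$r-1\ \ge\ w(\sigma_j)-w(\sigma_0)\ \ge\ j+(r-k)\bigl(\ell(\sigma_j)-\ell(\sigma_0)\bigr).$$
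In view of (a), it follows that $j\le r-1$. If $\ell$ is not constant on the chain, it follows that $j\le k-1$.

Let $L_{t,i}\subset L_t$ be the subcomplex of chains on which $\ell$ is identically $i$. It has dimension less than $r$, and it lies in $U_i$ by (b). So $p$ has a section over it. The subcomplexes $L_{t,0},\dots,L_{t,d}$ are disjoint, and we get a section over their union. All remaining simplices of $L_t$ have dimension at most $k-1$. As the fibres are $(k-2)$-connected, the section extends over these simplices, one dimension at a time. $\diamond$

\begin{remark}
The least possible $d+1$ in Theorem \ref{genus} is Schwarz's $(r-1)$-dimensional genus of $p$. Schwarz proved that $\gen(p)\le d+\lfloor N/r\rfloor+1$; see \cite[Proposition 19]{Sz} and the recent account \cite{ADDD}. Theorem \ref{genus} replaces $N$ by $N-kd$. For $d=0$ our proof is the classical argument which groups simplices by dimension.

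For the based path fibration and $k=1$, Theorem \ref{genus} recovers Dranishnikov's bounds for the category \cite{D2}, which were the model for our inequality. His proof is different. It uses multiple covers of the Borel construction over a skeleton of $K(G,1)$.
\end{remark}

\noindent
{\bf Proof of Theorem \ref{main}.} Put $d=D-1$. We may assume that $X$ is a polyhedron. Choose a homotopy equivalence $f:B\to X\times X$, where $B$ is a polyhedron of dimension at most $2n$. For locally finite $X$ we can take $B=X\times X$; in general see \cite{M1}. Pulling back by $f$ does not change the genus of a fibration.

Let $U_0,\dots,U_d$ be an open cover of $X\times X$ with a section of $q$ over each $U_i$. A map from a polyhedron of dimension less than $r$ into $U_i$ lifts to $Q_X$. It lifts further to $PX$, because $\Omega\tilde X$ is $(r-2)$-connected. Theorem \ref{genus}, applied to $f^*\pi$ with $k=1$, gives
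\begin{equation}\label{first}
\tc(X)\le\left\lfloor\frac{2n+(r-1)d}{r}\right\rfloor+1=D+\left\lfloor\frac{2n-d}{r}\right\rfloor .
\end{equation}
This is the first of the two bounds in (\ref{best}). The value $r=2$ is always allowed, and it yields (\ref{half}).

Now write $n=mr+\rho$ with $0\le\rho<r$. We must show that $\tc(X)\le D+2m$. If $d\ge\rho$, this follows from (\ref{first}). So assume that $d<\rho$; in particular $d<r$. Build $K=K(G,1)$ by attaching cells of dimension greater than $r$ to $X$, and let $u:X\to K$ be the inclusion.

{\it Step 1: there is a map $v:K\to X$ with $uv\simeq\id_K$.}
The restriction of $q$ to $\{x_0\}\times X$ is the universal covering. So $\tilde X\to X$ is trivial over the members of an open cover by $d+1$ sets. A subordinate partition of unity defines a $G$-map from $\tilde X$ to the join of $d+1$ copies of $G$, which is a free $G$-complex of dimension $d$. Hence $u$ factors up to homotopy through a $d$-dimensional complex, and $u^*$ vanishes on $H^{d+1}(G;M)$ for every $G$-module $M$. But $u^*$ is injective in degrees at most $r$. Therefore $\cd(G)\le d$.

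The homotopy fibre of $u$ is $\tilde X$, so the obstructions to the existence of $v$ lie in the groups $H^{j+1}(G;\pi_j(\tilde X))$ with $j\ge r$. All these groups are zero.

{\it Step 2: there is an open cover $V_0,\dots,V_m$ of $X$ such that $vu|_{V_a}$ is homotopic to the inclusion for every $a$.}
Let $g:P\to X$ be a map from a polyhedron of dimension less than $r$. We have $u(vug)\simeq ug$, and the pair $(K,X)$ is $r$-connected, so $vug\simeq g$. This says that $g$ lifts to the fibration induced from $\pi$ by $(\id,vu):X\to X\times X$. Apply Theorem \ref{genus} to this fibration and to the cover of $X$ by a single set. Its genus is at most $\lfloor n/r\rfloor+1=m+1$, as required.

{\it Step 3: every map $(g_1,g_2):P\to U_i\cap(V_a\times V_b)$ from a polyhedron, of any dimension, lifts to $PX$.}
The map lifts to $Q_X$, so $(ug_1,ug_2)$ lifts to $Q_K$. The fibre of $PK\to Q_K$ is contractible, so $ug_1\simeq ug_2$. By Step 2,
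$$g_1\simeq vug_1\simeq vug_2\simeq g_2 ,$$
and such a homotopy is a lift to $PX$.

To finish, we combine the three covers in the usual way (compare \cite{FGLO}). Pull the covers $\{U_i\}$, $\{V_a\times X\}$ and $\{X\times V_b\}$ back to $B$. Let $\ell,\ell',\ell''$ be their level functions on a common triangulation, and put $c=\ell+\ell'+\ell''$, so that $0\le c\le d+2m$. By (a), if $c$ is constant on a chain, then so is each summand. Thus the three functions are constant on each component of $L_t$. By (b), $f$ maps this component into a single set $U_i\cap(V_a\times V_b)$. Step 3 and Lemma \ref{colour} now give $\tc(X)\le d+2m+1=D+2m$. $\diamond$

\begin{remark}
The proof of (\ref{first}) also applies to the sequential complexity $\tc_s(X)$, the genus of the fibration $PX\to X^s$ which evaluates a path at $s$ distinct times. Let $D_s$ be the genus of the covering of $X^s$ associated with the diagonal subgroup. The fibre of $PX$ over this covering is $(\Omega\tilde X)^{s-1}$, so $\tc_s(X)\le D_s+\lfloor(sn+1-D_s)/r\rfloor$. For earlier bounds in terms of $D_s$ see \cite{PS}.
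\end{remark}

\section{Motion planning for a constrained robot arm}

Take a robot arm with $d$ joints whose positions form a circle and $e$ joints whose positions form a two-dimensional sphere. Give each joint a rest position. Require that the joints which are away from rest have at most $n$ degrees of freedom in total. The resulting configuration space is the $n$-skeleton of $(S^1)^d\times(S^2)^e$.

Motion planning in subcomplexes of products of spheres was studied in \cite{CP} and \cite{GGY}. We show that these spaces, with $S^r$ in place of $S^2$, are extremal for (\ref{best}). We use the cohomological lower bound \cite{Sz}, \cite{F}: if some $j$ classes in the kernel of $p^*$ have a nonzero product, then $\gen(p)>j$.

\medskip\noindent
{\bf Proof of Theorem \ref{sharp}.} Put $d=D-1$ and $n=mr+\rho$, with $0\le\rho<r$. Let $a=n$ if $d\ge n$, and let $a=\min\{d,\rho\}$ otherwise. Put $b=d-a$. Then $0\le a,b\le n$. Define
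$$i=\left\lfloor\frac{n-a}{r}\right\rfloor,\qquad j=\left\lfloor\frac{n-b}{r}\right\rfloor,\qquad e=i+j .$$
If $d\ge\rho$, then $r$ divides $n-a$, so $e=\lfloor(2n-d)/r\rfloor\le 2m$. If $d<\rho$, then $e=2m\le\lfloor(2n-d)/r\rfloor$. In both cases $e$ is the minimum appearing in (\ref{best}).

Give each factor of $Y=(S^1)^d\times(S^r)^e$ the cell structure with two cells, and let $X$ be the $n$-skeleton of $Y$. If $\dim X<n$, attach an $n$-disc at one point; this does not change the homotopy type. Since $n\ge r$, the spaces $X$ and $Y$ have the same homotopy groups in degrees below $r$. So $\pi_1(X)=\Z^d$ and $\tilde X$ is $(r-1)$-connected.

Let $x_1,\dots,x_{d+e}\in H^*(X;\Z_2)$ be the classes coming from the factors, the first $d$ being of degree one. For a set $S$ of indices put $x_S=\prod_{s\in S}x_s$. The cellular differentials of $Y$ vanish, so the monomials $x_S$ of degree at most $n$ form a basis of $H^*(X;\Z_2)$. The other monomials are zero. The classes $\bar x_s=x_s\otimes1+1\otimes x_s$ lie in the kernel of $\pi^*$, and
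$$\prod_{s=1}^{d+e}\bar x_s=\sum_S x_S\otimes x_{S^c}.$$
The nonzero terms on the right are distinct basis elements. There is at least one: let $S$ consist of $a$ circles and $i$ spheres, and note that $a+ri\le n$ and $b+rj\le n$. Hence $\tc(X)\ge d+e+1=D+e$.

In the same way $\bar x_1\cdots\bar x_d\ne0$. These $d$ classes have degree one and vanish on the diagonal subgroup of $\pi_1(X\times X)$, so they lie in the kernel of $q^*$. Thus $\tcd(X)\ge d+1$. By (\ref{basic}), $\tcd(X)\le\tc(\Z^d)=d+1$. Therefore $\tcd(X)=D$, and Theorem \ref{main} gives $\tc(X)=D+e$. $\diamond$

\section{An upper bound for hypersurface complements}

For aspherical spaces $\tc=\tcd$, and an improvement of (\ref{farber}) must come from another source. One such source is symmetry.

Fix positive integers $w_1,\dots,w_m$, and let $\C^*$ act on $\C^m$ by $\lambda\cdot z=(\lambda^{w_1}z_1,\dots,\lambda^{w_m}z_m)$. A nonconstant polynomial $F$ is {\it weighted homogeneous} if $F(\lambda\cdot z)=\lambda^{e}F(z)$ for some $e\ge1$. The complement of its zero set has the homotopy type of a complex of dimension at most $m$, so (\ref{farber}) gives the bound $2m+1$.

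\begin{theorem}\label{hyper}
If $F$ is weighted homogeneous and $X=\{z\in\C^m: F(z)\ne0\}$, then $\tc(X)\le 2m$.
\end{theorem}

We need the equivariant form of the theorem of Andreotti and Frankel \cite{AF}.

\begin{lemma}\label{af}
Let a finite group $\mu$ act unitarily on $\C^M$, preserving a nonsingular closed algebraic subvariety $W$ of complex dimension $h$. Then $W$ is equivariantly homotopy equivalent to a finite $\mu$-CW complex of dimension at most $h$.
\end{lemma}
\begin{proof}
The function $|z|^2$ on $W$ is invariant, proper and strictly plurisubharmonic. It has finitely many critical values \cite[Corollary 2.8]{M2}. So its gradient flow deforms $W$ equivariantly onto a compact regular sublevel set $W_0$.

Invariant Morse functions are dense among invariant functions \cite[\S4]{W}. Hence a $C^2$-small invariant perturbation, supported away from $\partial W_0$, makes our function Morse on $W_0$ and keeps it strictly plurisubharmonic. Every critical point then has index at most $h$. Indeed, a real subspace of $\C^h$ of larger dimension contains a complex line, and the Hessian has positive trace on every complex line.

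By equivariant Morse theory \cite[\S4]{W}, the space $W_0$ is built, up to equivariant homotopy equivalence, by attaching finitely many spaces $\mu\times_H D(V)$ along their boundaries. Here $D(V)$ is the unit disc in a real representation $V$ of a subgroup $H$, and $\dim V\le h$. Each such disc has an equivariant triangulation \cite{I}. Equivariant cellular approximation of the attaching maps gives the required complex. $\diamond$
\end{proof}

\noindent
{\bf Proof of Theorem \ref{hyper}.} Let $\mu\subset\C^*$ be the group of $e$-th roots of unity. It acts diagonally on
$$W=\{(a,b)\in X\times X:\ F(a)=1\}.$$
By Euler's identity $\sum w_iz_i\,\partial F/\partial z_i=eF$, the variety $W$ is nonsingular of complex dimension $2m-1$. The map $(a,b)\mapsto(a,b,1/F(b))$ embeds it as a closed subvariety of $\C^{2m+1}$, on which $\mu$ acts unitarily. By Lemma \ref{af}, $W$ is equivariantly homotopy equivalent to a finite $\mu$-CW complex $Z$ of dimension at most $2m-1$.

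Thicken the union of the open $i$-cells of $Z$ radially into the cells of higher dimension. The result is an invariant open set which deforms equivariantly to the centres of the $i$-cells. Pulling these sets back, we cover $W$ by invariant open sets $O_0,\dots,O_{2m-1}$ such that each inclusion $O_i\to W$ is equivariantly homotopic to a map with finite image.

We claim that $\pi$ has a $\mu$-equivariant section over any finite invariant subset of $W$. It suffices to treat the orbit of one point $(a,b)$, with stabilizer $H$. Both $a$ and $b$ lie in the fixed set $X^H$. This set is a nonempty Zariski open subset of the complex vector space $(\C^m)^H$, so it is path-connected. Choose a path $\gamma$ from $a$ to $b$ in $X^H$. Then $\zeta\cdot(a,b)\mapsto\zeta\cdot\gamma$, for $\zeta\in\mu$, is a well-defined equivariant section.

This gives an equivariant section $s_i$ over $O_i$. Namely, if $(a_t,b_t)$ is the track of $(a,b)$ under the homotopy, follow $a_t$, then the chosen path from $a_1$ to $b_1$, and then $b_t$ backwards.

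Finally, the map $\C^*\times W\to X\times X$, $(\lambda,y)\mapsto\lambda\cdot y$, is a regular covering with group $\mu$. So the $2m$ sets $\C^*\cdot O_i$ form an open cover of $X\times X$. By the equivariance of $s_i$, the formula $\lambda\cdot y\mapsto\lambda\cdot s_i(y)$ defines a continuous section over $\C^*\cdot O_i$. $\diamond$

\begin{remark}
For products of linear forms, with all weights equal to one, the bound is due to Farber and Yuzvinsky \cite{FY}. In that case the action is free. Group actions were used to lower (\ref{farber}) by Grant \cite{G}, and the role of connected fixed sets in equivariant motion planning goes back to Colman and Grant \cite{CG}.
\end{remark}

\section{Motion planning for identical robots in the plane}

Let $C_n$ be the space of $n$-element subsets of $\C$. It describes $n$ interchangeable robots which must not collide. It is an aspherical space whose fundamental group is the braid group $\Br_n$.

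\begin{theorem}\label{braid}
For every $n\ge2$ we have $\tc(C_n)=\tc(\Br_n)=2n-2$.
\end{theorem}

\begin{remark}
The value for labelled robots is also $2n-2$ \cite{FY}; for partially labelled robots see \cite{GR}. For $C_n$, Bianchi and Recio-Mitter \cite{BR} settled the case $n=3$ and proved that
$$2n-2\lfloor\sqrt{n/2}\rfloor-2\le\tc(C_n)\le 2n-1 .$$
Our lower bound follows their method of separating subgroups by linking numbers. What is new is the choice of the subgroups.
\end{remark}

We use the following theorem of Grant, Lupton and Oprea \cite[Theorem 1.1]{GLO}: {\it if $A$ and $A'$ are subgroups of $G$ and $gAg^{-1}\cap A'=\{1\}$ for all $g\in G$, then $\tc(G)\ge\cd(A\times A')+1$.}

Let $\sigma_1,\sigma_2,\dots$ be the Artin generators, and regard $\Br_m$ as the subgroup braiding the first $m$ strands. Let $\theta_m$ be the full twist of these strands. It is central in $\Br_m$, and $\theta_1=1$. For $m\ge3$ put
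$$\psi_m=\theta_m\theta_{m-2}^{-1},\qquad \varphi_m=\theta_{m-1}\theta_{m-2}^{-1}\sigma_{m-1}^{-2}.$$
Each factor in these formulas commutes with $\Br_{m-2}$. Moreover, $\psi_m$ commutes with $\varphi_m$, because $\theta_m$ is central in $\Br_m$ and $\theta_{m-2}\in\Br_{m-2}$. So we obtain abelian groups of pure braids $A_m\subset\Br_m$ by setting
$$A_1=\{1\},\qquad A_2=\langle\sigma_1^2\rangle,\qquad A_m=\langle A_{m-2},\psi_m,\varphi_m\rangle .$$

The linking number $\lk_{ij}$ of the strands $i$ and $j$ is additive on pure braids. For a pure braid $\alpha\in\Br_m$, let $\Gamma_m(\alpha)$ be the complete graph on $\{1,\dots,m\}$ in which the edge $ij$ has the label $\lk_{ij}(\alpha)$. Conjugation in $\Br_m$ permutes the strands, so conjugate pure braids have isomorphic labelled graphs.

Let $m\ge3$ and $\alpha=\alpha'\psi_m^s\varphi_m^t$, with $\alpha'\in A_{m-2}$. Then $\Gamma_m(\alpha)$ restricts to $\Gamma_{m-2}(\alpha')$ on the first $m-2$ vertices, and its other labels are
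\begin{equation}\label{links}
\lk_{j,m-1}=s+t,\qquad \lk_{j,m}=s,\qquad \lk_{m-1,m}=s-t\qquad(j\le m-2).
\end{equation}
By induction the labels determine the exponents of all the generators. Hence $A_m\cong\Z^{m-1}$, and only the identity of $A_m$ has all labels zero.

Call a vertex {\it $c$-uniform} if all edges at it have the label $c$. Write $\Gamma*c$ for the complete graph obtained from $\Gamma$ by adding a $c$-uniform vertex.

\begin{lemma}\label{graphs}
Let $m\ge2$, $\alpha\in A_m$, $\beta\in A_{m-1}$ and $c\in\Z$. If $\Gamma_m(\alpha)\cong\Gamma_{m-1}(\beta)*c$, then all labels of $\Gamma_m(\alpha)$ are equal to $c$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=2$ there is only one edge, and its label is $c$.

Let $m\ge3$ and $\alpha=\alpha'\psi_m^s\varphi_m^t$. If $t\ne0$, the three numbers in (\ref{links}) are distinct. Every vertex meets two of them, so no vertex is uniform, contrary to the hypothesis. Thus $t=0$, and the vertices $m-1$ and $m$ are $s$-uniform. A $c$-uniform vertex is joined to at least one of them, so $s=c$.

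Interchanging two $c$-uniform vertices is an automorphism of the labelled graph. We may therefore assume that the given isomorphism sends $m$ to the added vertex. Deleting this vertex on both sides gives
$$\Gamma_{m-2}(\alpha')*c\ \cong\ \Gamma_{m-1}(\beta).$$
By the inductive hypothesis, applied to $\beta$ and $\alpha'$, all labels of this graph are $c$. The deleted edges have the label $c$ as well. $\diamond$
\end{proof}

\noindent
{\bf Proof of Theorem \ref{braid}.} Suppose that $\alpha\in A_n$ is conjugate in $\Br_n$ to some $\beta\in A_{n-1}$. Then $\Gamma_n(\alpha)\cong\Gamma_{n-1}(\beta)*0$. By Lemma \ref{graphs} all linking numbers of $\alpha$ vanish, so $\alpha=1$. The theorem of Grant, Lupton and Oprea gives
$$\tc(C_n)\ge\cd(\Z^{n-1}\times\Z^{n-2})+1=2n-2 .$$

For the opposite inequality, translate each configuration so that its centre of mass is $0$. This deforms $C_n$ onto the space of polynomials $z^n+a_2z^{n-2}+\dots+a_n$ with nonzero discriminant. The discriminant is a weighted homogeneous polynomial in the $n-1$ variables $a_2,\dots,a_n$, where $a_i$ has weight $i$. Theorem \ref{hyper} gives $\tc(C_n)\le2n-2$. $\diamond$

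\end{document}
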